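# Strict Ordering and Scaling of Pair Localization Thresholds in Quasicrystals with Power-Law Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations on finite chains indicate that hopping $1/r^\alpha$ makes repulsively and attractively bound pairs localize at different strengths of an Aubry-André potential. We prove this on the infinite chain for every $\alpha>1$ and every nonzero on-site interaction $U$. The repulsive threshold lies strictly below the attractive one, by an explicit margin. The attractive transition is unique, and its threshold increases strictly with the hopping range. We also determine the order of this threshold for all $U$ and all $\alpha\neq2$. At weak interaction it stays bounded for $\alpha>2$ and diverges as $|U|^{-(2-\alpha)/\alpha}$ for $\alpha<2$. In the latter range a sufficiently weak attraction does not bind the pair at all.

## I. Introduction

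A particle in the Aubry-André (AA) chain localizes when the modulation $\Delta$ exceeds twice the hopping $J$ [1]. Power-law hopping replaces this single transition by a family of mobility edges [2]. An on-site interaction adds bound pairs, whose transition is insensitive to the sign of the interaction if only nearest neighbors are coupled [3].

Domínguez-Castro and Paredes [4] combined these ingredients. On chains of 377 sites they found that the mirror symmetry $U\to-U$ is lost. The attractive threshold grew with the hopping range, while the repulsive one stayed below $2J$. Later work treats unequal nearest-neighbor hoppings by numerics and effective models [5]. Rigorous results cover two particles with nearest-neighbor hopping in a strong potential [6]. They also cover one particle with power-law hopping, for cosine potentials with sufficiently fast decay [7,8] or for monotone potentials [9]. These results do not compare the two pair thresholds or locate them.

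In this manuscript we prove the loss of mirror symmetry, its direction, and the growth of the attractive threshold with the range. The proofs hold for all $\alpha>1$ and $U\ne0$, with no small parameter. We then derive scaling laws and a binding threshold that were not seen in Ref. [4]. The repulsive bound $2J$ is obtained only at strong interaction.

Our comparison uses Ginibre's duplication of variables [10] and Lieb's cone of positive matrices [11]. Miyao [12] used these tools, together with positivity in momentum space, to prove monotonicity in the potential for continuum Schrödinger operators. The new step here is that positivity survives a finite decrease of $\Delta$. This gives a strict inequality between critical points, of the kind obtained in percolation by Aizenman and Grimmett [13]. The multiscale estimate is in the tradition of Ref. [15] and slices the propagator as in Ref. [16].

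Section II defines localization and the two-body Green's function. Section III contains the results and their proofs, and Sec. IV concludes. The multiscale estimate is proved in Appendix A.

## II. Green's function formalism

Let $S$ be the unit shift on $\ell^2(\mathbb Z)$ and $\beta=(\sqrt5-1)/2$. In the model of Ref. [4], each particle has the Hamiltonian
$$-J\sum_{r\ge1}r^{-\alpha}(S^r+S^{-r})+\Delta\cos(2\pi\beta j+\phi),\qquad \Delta>0 .$$
The interaction is $U\Pi$, with $\Pi=\sum_j|j,j\rangle\langle j,j|$. As in that work, we study the bottom of the spectrum for $U<0$ and the top for $U>0$.

For $U>0$, reverse the sign of the Hamiltonian and conjugate it by $(-1)^{x_1+x_2}$. Up to constants and a shift of phase, both problems then concern the bottom of the spectrum of
$$H(\theta)=H_0-g\Pi,\qquad H_0=h\otimes1+1\otimes h,\qquad h=-\sum_{r\ge1}J_r(S^r+S^{-r})+V(\theta+\beta j).\tag{1}$$
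Here $g=|U|$, $V(\theta)=\Delta(1-\cos2\pi\theta)$, and
$$J_r=J/r^{\alpha}\ \ \text{(attractive)},\qquad J_r=(-1)^{r+1}J/r^{\alpha}\ \ \text{(repulsive)}.\tag{2}$$
We also allow other real summable $J_r$, and $\alpha=\infty$ means nearest-neighbor hopping. By continuity and translation covariance, $E_0=\inf\operatorname{spec}H$ and $e=\inf\operatorname{spec}h$ do not depend on $\theta$. Constants $c,C>0$ depend only on $\alpha$, and $a\asymp b$ means $cb\le a\le Cb$.

Let $M$ be the weight of the point $E_0$ in the spectral measure of $|0,0\rangle$ for $H(0)$. We call the pair *localized* if $M>0$.

**Lemma 1.**

(i) If $\|\Psi_n\|=1$ and $\langle\Psi_n,H(\theta_n)\Psi_n\rangle\to E_0$, then $\limsup_n\sup_x|\Psi_n(x)|^2\le M$.

(ii) If $E(\kappa)=\inf\operatorname{spec}\big(H(0)-\kappa|0,0\rangle\langle0,0|\big)$, then $M=\lim_{\kappa\downarrow0}[E_0-E(\kappa)]/\kappa$.

*Proof.* Define $\Psi^\sharp$ by replacing the Fourier transform of $\Psi$ with its modulus. This preserves the norm and the kinetic energy. The potential at $\theta=0$ and the interaction act on momenta by shifts with nonpositive coefficients. Hence
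$$\langle\Psi^\sharp,H(0)\Psi^\sharp\rangle\le\langle\Psi,H(\theta)\Psi\rangle,\qquad \Psi^\sharp(0,0)\ge\sup_x|\Psi(x)|.$$
The spectral weight of $\Psi_n^\sharp$ therefore concentrates at $E_0$, and the Cauchy-Schwarz inequality gives (i).

If $M>0$, the normalized projection of $|0,0\rangle$ onto the ground space is a trial state that gives $E_0-E(\kappa)\ge\kappa M$. Conversely, a state $\Psi_\kappa$ with energy within $\kappa^2$ of $E(\kappa)$ gives $[E_0-E(\kappa)]/\kappa\le|\Psi_\kappa(0,0)|^2+\kappa$. Now apply (i). ∎

Thus $M>0$ exactly when $E_0$ is an eigenvalue for some phase. In that case translates of the eigenvector give, for every phase, states of fixed profile with energies tending to $E_0$. If $M=0$, the inverse participation ratio $\sum_x|\Psi(x)|^4$ of the extremal state of an open chain tends to zero with the length, whatever the phase.

For $E<2e$, the Green's function of Refs. [3,4] is, up to a sign,
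$$K_{jk}(E)=\langle j,j|(H_0-E)^{-1}|k,k\rangle=\frac1{2\pi}\int_{\mathbb R}\big|(h-\tfrac E2+i\omega)^{-1}_{jk}\big|^2\,d\omega .\tag{3}$$
The second equality follows from the spectral theorem. By the Birman-Schwinger principle, $E=E_0$ if and only if $g\|K(E)\|=1$. Moreover, this energy is an eigenvalue of $H$ if and only if $1/g$ is an eigenvalue of $K(E)$.

## III. Results

### A. Extended-localized transition

Let $\Delta_A(g,\alpha)$ be the infimum of the values $\Delta_0$ such that the attractive pair is localized for all $\Delta>\Delta_0$. Define $\Delta_R(g,\alpha)$ in the same way for the repulsive pair.

**Theorem 1.** Let $1<\alpha<\infty$ and $g>0$.

(a) We have $0<\Delta_A<\infty$, and the attractive pair is localized for no $\Delta<\Delta_A$. The threshold $\Delta_A$ is nonincreasing in $g$ and strictly decreasing in $\alpha\in(1,\infty]$.

(b) With $\Lambda=8J\zeta(\alpha)+4\Delta_A+2g+2J$, where $\zeta$ is the Riemann zeta function,
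$$\Delta_R\le\Big(1-\frac{2^{-\alpha}J^3}{100\,\Lambda^3}\Big)\Delta_A<\Delta_A.\tag{4}$$

The proof compares two Hamiltonians of the form (1), one of them marked by primes.

**Lemma 2.** Suppose that $|J_r'|\le J_r$ for all $r$, that $J_1=J$, and that $g'\ge g\ge0$.

(i) If $\Delta'\ge\Delta$, then $M'\ge M$.

(ii) Suppose also that $J_1'=J$ and $\sigma=J_2-J_2'>0$. Then $M'\ge M$ for all $\Delta'\ge\Delta-\delta_0$, where
$$\delta_0=\frac{\sigma J^2\Delta}{200\Lambda^3},\qquad \Lambda=8\sum_rJ_r+4\Delta+2g'+2J .$$

*Proof. Step 1: rings.* Take a ring whose length $L=F_n$ is a large odd Fibonacci number, and replace $\beta$ by $\beta_L=F_{n-1}/F_n$. Write $e^{iP_a}$ for the cyclic shift of particle $a=1,2$, and put $X_a=2\pi\beta_Lx_a$. Add the term $-\kappa|0,0\rangle\langle0,0|$, with $0\le\kappa\le J$, to both Hamiltonians. Up to a constant,
$$H_L=-2\sum_{a,r}J_r\cos rP_a-\Delta\sum_a\cos X_a-\sum_pb_p\cos(p\cdot x).$$
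The last sum runs over the momenta of $\mathbb Z_L^2$. Its coefficients are nonnegative and nondecreasing in $g$ and $\kappa$.

In the momentum basis, $H_L$ has nonpositive off-diagonal entries. It is irreducible because $F_{n-1}$ and $F_n$ are coprime. By the Perron-Frobenius theorem, its normalized ground state $\Psi$ is unique and has positive Fourier coefficients. Reflection symmetry then makes $\Psi$ real and even, with $\Psi(0)>0$. The same holds for $\Psi'$.

With the constant restored, the ground energy $E_L(\kappa)$ converges to $E(\kappa)$. Finitely supported trial states give the upper bound. For the lower bound, cut a ring state with the indicator of a square of side $\ell$ and average over the position of the square. The energy changes by at most $C\sum_r|J_r|\min(1,r/\ell)$. Each square lifts to $\mathbb Z^2$, within distance $2L$ of the origin, in such a way that the interaction and pinning terms agree. There the two Hamiltonians differ by $o(1)$, since $|\beta-\beta_L|\le L^{-2}$. Let $L\to\infty$ and then $\ell\to\infty$.

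Since $E_L(0)-E_L(\kappa)=\int_0^\kappa\Psi(0)^2\,d\kappa$, Lemma 1(ii) shows that it suffices to prove $\Psi(0)\le\Psi'(0)$ for all large $L$ and all $\kappa\le J$.

*Step 2: duplication.* Because $L$ is odd, $(u,v)\mapsto(u+v,u-v)$ is a bijection. Define the real symmetric matrix
$$\Omega(u,v)=\Psi(u+v)\,\Psi'(u-v),\qquad u,v\in\mathbb Z_L^2 .$$
If $\Omega\ge0$, its $2\times2$ minor at $u=x/2$, $v=-x/2$ gives
$$\frac{|\Psi'(x)|}{\Psi'(0)}\le\frac{\Psi(x)}{\Psi(0)}.\tag{5}$$
Squaring and summing over $x$ gives $\Psi(0)\le\Psi'(0)$. It therefore remains to prove $\Omega\ge0$.

Write $[\![A]\!]$ for the map $B\mapsto ABA^*$, and set $e^{iP_a/2}=(e^{iP_a})^{(L+1)/2}$. A shift of the first copy moves $u$ and $v$ in the same direction, and a shift of the second copy moves them in opposite directions. Together with the addition formula for the cosine, this turns $-(H_L\otimes1+1\otimes H_L')$ into
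$$\begin{aligned}\mathcal L={}&2\sum_{a,r}\Big\{(J_r+J_r')[\![\cos\tfrac{rP_a}2]\!]+(J_r-J_r')[\![\sin\tfrac{rP_a}2]\!]\Big\}\\&+\sum_a\Big\{(\Delta'+\Delta)[\![\cos X_a]\!]+(\Delta'-\Delta)[\![\sin X_a]\!]\Big\}\\&+\sum_p\Big\{(b_p'+b_p)[\![\cos p\cdot x]\!]+(b_p'-b_p)[\![\sin p\cdot x]\!]\Big\}.\end{aligned}\tag{6}$$
The matrix $\Omega$ is the eigenvector of the simple top eigenvalue $\lambda$ of $\mathcal L$.

If $\Delta'\ge\Delta$, all coefficients in (6) are nonnegative, so $e^{t\mathcal L}$ preserves positive matrices. Since $\Omega(0,0)>0$, the matrix $\Omega$ is a positive multiple of $\lim_{t\to\infty}e^{t(\mathcal L-\lambda)}(|0\rangle\langle0|)$. This proves (i).

*Step 3: positivity survives a decrease of $\Delta$.* Put $\Delta'=\Delta-\delta$ with $0\le\delta\le\delta_0$. Then $\lambda\le\|H_L\|+\|H_L'\|\le\Lambda$, and $\Omega$ depends continuously on $\delta$. Call $\delta$ *good* if
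$$\Omega\ge0\qquad\text{and}\qquad \delta\sum_a[\![\sin X_a]\!]\Omega\le\Lambda\Omega.\tag{7}$$
The good set is closed and contains $0$. We show that it is open in $[0,\delta_0]$.

For good $\delta$, let $\rho(A)$ be the least $t\in[0,\infty]$ with $A\Omega A^*\le t^2\Omega$. This quantity is subadditive and submultiplicative. By $\mathcal L\Omega=\lambda\Omega$ and (7), each nonnegative term of $\mathcal L\Omega$ is at most $2\Lambda\Omega$. Dropping the particle index, we obtain
$$\rho(\cos\tfrac P2)^2\le\frac{\Lambda}{2J},\qquad\rho(\sin P)^2\le\frac\Lambda\sigma,\qquad\rho(\cos X)^2\le\frac{2\Lambda}\Delta .$$
Since $\cos P=2\cos^2\frac P2-1$, we also have $\rho(\cos P)\le2\Lambda/J$.

The relation $e^{iP}f(X)e^{-iP}=f(X+2\pi\beta_L)$ gives the identity
$$i\sin(2\pi\beta_L)\,\sin X=\sin P\,\cos X\,\cos P-\cos P\,\cos X\,\sin P.\tag{8}$$
For large $L$ we have $\sin^2(2\pi\beta_L)\ge2/5$. Hence
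$$\rho(\sin X)^2\le\frac{80\Lambda^4}{\sigma J^2\Delta}.$$
By the choice of $\delta_0$, the second inequality in (7) holds with $\frac45\Lambda$ in place of $\Lambda$.

Finally, $\ker\Omega$ is invariant under every self-adjoint $A$ with $\rho(A)<\infty$. The operators $\cos X_a$ and $\sin X_a$ generate all diagonal matrices, and the operators $\cos(P_a/2)$ connect all sites. Since $\Omega\neq0$, its kernel is trivial. Thus $\Omega$ is positive definite and both inequalities in (7) are strict, so nearby $\delta$ are good. All of $[0,\delta_0]$ is therefore good. ∎

*Proof of Theorem 1.* The bounds $0<\Delta_A<\infty$ are part of Theorem 3, whose proof does not use Theorem 1. Lemma 2(i) makes the attractive $M$ nondecreasing in $\Delta$ and in $g$. This gives uniqueness of the transition and monotonicity in $g$.

Now apply Lemma 2(ii) to the attractive model at $\Delta>\Delta_A$ and let $\Delta\downarrow\Delta_A$. If the primed model is attractive with exponent $\alpha'>\alpha$, we obtain strict monotonicity in $\alpha$. If it is the repulsive model, then $\sigma=2^{1-\alpha}J$ and we obtain (4). ∎

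Equation (5) also compares the profiles. On these rings, at equal $\Delta$, $g$ and $\alpha$, the repulsive profile lies below the attractive one at every configuration when both are normalized at the origin.

### B. The pair energy gap

From now on the hopping has the attractive signs in (2). The pair energy gap is $E_G=2e-E_0$. Reference [4] assumes that it is positive for every $g>0$. This fails for $\alpha<2$.

**Theorem 2.** Let $1<\alpha<2$, $\Delta\ge J$, and $E_*=J(J/\Delta)^{\alpha/(2-\alpha)}$. If $g\le cE_*$, then $E_G=0$ and $M=0$. If $CE_*\le g\le J$, then $E_G\ge g/2$.

*Proof of the first claim.* Apply Step 2 with $H_L'=H_L$ and $g=\kappa=0$. Then $\Psi=\psi_L\otimes\psi_L$, where the one-particle ground state $\psi_L$ is positive and has positive Fourier coefficients. Let $m$ be a subsequential pointwise limit of $\psi_L/\psi_L(0)$.

The function $m$ is positive definite, with $m(0)=1$ and $0\le m\le1$. It solves $hm=em$ at $\theta=0$, which forces $m>0$. The $2\times2$ minors of $\Omega$ give
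$$m(j)^2m(r)^2\le m(j+r)\,m(j-r).\tag{9}$$
This inequality has the form found for lattice Gaussians by Regev and Stephens-Davidowitz [14].

Eliminating $e$ between the equations at sites $j$ and $0$ gives
$$V(\beta j)\,m(j)=\sum_{r\ge1}J_r\big[m(j+r)+m(j-r)-2m(j)m(r)\big].$$
By (9), every bracket is nonnegative. For $j\geq1$, the bracket with $r=j$ is at least $(1-m(j)^2)^2$. Since $\operatorname{dist}(\beta F_n,\mathbb Z)\le1/F_n$, it follows that
$$\sqrt{1-m(F_n)}\le(2\pi^2\Delta/J)^{1/4}F_n^{-(2-\alpha)/4}.$$

The function $\sqrt{1-m}$ is subadditive, because $m$ is positive definite. We can therefore choose a Fibonacci number $q\le C(\Delta/J)^{1/(2-\alpha)}$ such that $m\ge3/4$ on every sum of distinct Fibonacci numbers not smaller than $q$. The greedy algorithm finds such a sum $y_i$ in each interval $(2iq-q,2iq]$, $i\geq0$, with $y_0=0$.

For finitely supported $f$, put $a_i=f(y_i)/m(y_i)$. The ground-state representation gives
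$$\langle f,(h-e)f\rangle=\sum_{j<k}J_{k-j}\,m(j)m(k)\Big|\frac{f(j)}{m(j)}-\frac{f(k)}{m(k)}\Big|^2\ge\frac{9J}{16(3q)^\alpha}\,\mathcal E,$$
where $\mathcal E=\sum_{0\le i<k}|a_i-a_k|^2/(k-i)^\alpha$.

Let $\bar a_n$ be the mean of $a_i$ over $2^n-1\le i<2^{n+1}-1$. Then $|\bar a_n-\bar a_{n+1}|^2\le C2^{n(\alpha-2)}\mathcal E$. Summing the square roots gives $|f(0)|^2=|a_0|^2\le C\mathcal E$. The replacement $f\to f^\sharp$ of Lemma 1 extends this estimate to all sites and phases:
$$h-e\ge c_1E_*\,|j\rangle\langle j|\qquad\text{for every }j,\tag{10}$$
with $c_1>0$ depending only on $\alpha$.

Apply (10) to the first particle, with $j$ the position of the second. This gives $H_0-2e\ge c_1E_*\Pi$. For $g\le c_1E_*/2$ we obtain $H-2e\ge\frac12(H_0-2e)$, so $E_0=2e$. By (10), $H_0-2e$ has trivial kernel. Hence $M=0$. ∎

*Proof of the second claim.* For later use we allow $1<\alpha\le2$, with $g\le J\le\Delta$. We use the norms $\|\cdot\|_{\ell,s}$ and Proposition A of the Appendix. Let $N$ be the least integer with $4^{-N}\Delta\le g/4$, and put
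$$\varepsilon=\frac J\Delta\sum_{n=0}^N2^{n(2-\alpha)}\le C\begin{cases}(E_*/g)^{(2-\alpha)/2},&\alpha<2,\\[2pt](J/\Delta)\ln(2\Delta/g),&\alpha=2.\end{cases}\tag{11}$$
Suppose $\varepsilon$ is small. Proposition A(i), applied to $h/\Delta$ with $\ell=1$ and $s=\alpha$, gives
$$\big\|(h-e+z)^{-1}-(V+z)^{-1}\big\|_{2^N,\alpha}\le C\varepsilon/|z|\qquad\text{for }\operatorname{Re}z\ge g/4 .$$
Also $\|(V+z)^{-1}\|_{2^N,\alpha}\le C/|z|$. Insert these bounds in (3). Entrywise multiplication doubles the decay exponent, so for $g/4\le\eta\le g$,
$$\Big\|2\eta K(2e-2\eta)-\frac\eta{V+\eta}\Big\|_{2^N,2\alpha}\le C\varepsilon .\tag{12}$$
In particular $2\eta\|K\|=1+O(\varepsilon)$. The equation $g\|K\|=1$ thus has a solution $\eta$ in this interval, and $E_G=2\eta=g[1+O(\varepsilon)]$. ∎

### C. Scaling of the critical quasiperiodicity

**Theorem 3.** For $g\ge J$ and every $\alpha>1$, we have $\Delta_A\asymp J^2/g$. For $0<g\le J$,
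$$\Delta_A\asymp\begin{cases}J,&\alpha>2,\\ J\,(J/g)^{(2-\alpha)/\alpha},&1<\alpha<2.\end{cases}\tag{13}$$
For $\alpha=2$ and $0<g\le J$, we have $cJ\le\Delta_A\le CJ\ln(2J/g)$.

*Proof.* By Lemma 2(i), it suffices to exhibit one localized value of $\Delta$ for each upper bound and one nonlocalized value for each lower bound. Monotonicity in $g$ fills in the values of $g$ comparable to $J$.

*Upper bound for $g\le J$ and $\alpha>2$.* Proposition A(ii), applied to $h/\Delta$, gives a normalizable one-particle ground state when $\Delta\ge CJ$. Then $M>0$ at $g=0$, and hence at every $g$.

*Upper bound for $g\le J$ and $\alpha\le2$.* Take $\Delta$ equal to the claimed bound with a large constant. Then $\varepsilon$ in (11) is small. At $E_0=2e-2\eta$, Eq. (12) reads
$$1-2\eta K=\frac V{V+\eta}+W,\qquad\|W\|_{2^N,2\alpha}\le C\varepsilon .$$
Since $\eta\asymp4^{-N}\Delta$, the diagonal term satisfies the hypotheses of Proposition A with $\ell=2^N$. The decay exponent is now $2\alpha>2$. By part (ii), $\|K\|$ is an eigenvalue of $K$ at $\theta=0$, so $M>0$.

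*Upper bound for $g\gg J$.* Let $\Delta\le J$. Then $\|H_0\|\le CJ$, so $E_0=-2\eta$ with $\eta\asymp g$. Expand $(h+z)^{-1}$ in the hopping, for $\operatorname{Re}z=\eta$. The first-order term is off-diagonal and of size $O(J/|z|^2)$, and the remainder is $O(J^2/|z|^3)$. Equation (3) therefore gives $K=[2(V+\eta)]^{-1}+O(J^2/\eta^3)$ in $\|\cdot\|_{1,2\alpha}$. Equivalently,
$$\frac\eta\Delta(1-2\eta K)=\frac{1-\cos2\pi\theta}{1+V/\eta}+O\Big(\frac{J^2}{\eta\Delta}\Big).$$
Proposition A(ii) gives $M>0$ at $\Delta=CJ^2/g$.

*Lower bound for $g\gg J$.* By Lemma 2(i), we may take nearest-neighbor hopping. Again let $\Delta\le J$ and $E_0=-2\eta$.

For an operator with entries $A_{j,j+r}=\sum_n\hat a_r(n)e^{2\pi in(\theta+\beta j)}$, use the norm $\sum_{r,n}2^{|r|+|n|}|\hat a_r(n)|$. It is submultiplicative for both operator and entrywise products. In this norm, Neumann series and (3) give $K=K^0+O(\Delta/\eta^2)$. Here $K^0$ is the operator at $\Delta=0$, a convolution with symbol
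$$K^0(k)=(4\eta^2-16J^2\cos^2\pi k)^{-1/2}.$$

At $\theta=0$, the operator $K$ acts on the coefficients of $f(j)=\sum_nu_ne^{2\pi i(k+\beta n)j}$ through its Aubry dual
$$\tilde K(k)_{n'n}=\sum_r\hat a_r(n'-n)\,e^{2\pi ir(k+\beta n)} .$$
This family is covariant and symmetric in the sense of the Appendix, with $k$ as the phase. We have $\eta^3J^{-2}[K^0(0)-\tilde K]=D+W$. The diagonal part has the symbol $\eta^3J^{-2}[K^0(0)-K^0(k)]\asymp\sin^2\pi k$, with bounded derivatives, and $\|W\|_{1,3}\le C\Delta\eta/J^2$.

For $\Delta=cJ^2/g$, Proposition A(ii) gives an eigenvector $u$ of $\tilde K(0)$ with $\|u-\delta_0\|_1\le1/2$. Taking the real part of the corresponding $f$, we obtain $Kf=\mu f$ with $1/2\le f\le3/2$. The entries of $K$ are positive. Schur's test and truncation of $f$ to long intervals show that $\mu=\|K\|$.

Suppose $K\psi=\mu\psi$ with $\psi\in\ell^2$. Then $\psi/f$ tends to zero at infinity and is harmonic for the stochastic matrix $K_{jk}f(k)/[\mu f(j)]$. The maximum principle forces $\psi=0$. Hence $M=0$.

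*Lower bounds for $g\le J$.* The preceding case and monotonicity in $g$ give $\Delta_A\ge cJ$. For $\alpha<2$ and $g\le cJ$, Theorem 2 gives $M=0$ at $\Delta=J(cJ/g)^{(2-\alpha)/\alpha}$. ∎

By Theorem 1, all upper bounds in Theorem 3 also hold for $\Delta_R$. In particular, $\Delta_R<2J$ whenever $g\ge CJ$.

## IV. Conclusion

We have proved that the mirror symmetry of the pair transition is broken for every finite $\alpha>1$ and every nonzero interaction, and that the repulsive pair always localizes first. The attractive pair has a single threshold, which grows strictly with the hopping range. The exponent $\alpha=2$ separates a bounded threshold from one that diverges algebraically at weak interaction. Below this exponent, binding in a strong modulation requires an attraction of order $J(J/\Delta)^{\alpha/(2-\alpha)}$.

These results concern the extremal states studied in Ref. [4], and not the whole pair band. We have not proved $\Delta_R\le2J$ at weak interaction, or that the repulsive transition is unique. At $\alpha=2$, our weak-interaction bounds differ by a logarithm.

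## Appendix A: Effective Hamiltonians near the spectral edge

Write $\langle\theta\rangle=\operatorname{dist}(\theta,\mathbb Z)$. The golden mean satisfies $\langle\beta r\rangle\ge1/(3|r|)$ for $r\ne0$.

A family of operators is *covariant* if $A(\theta)_{j,j+r}=a_r(\theta+\beta j)$ with 1-periodic $C^2$ symbols $a_r$. It is *symmetric* if it is also self-adjoint and $A(-\theta)_{-j,-k}=A(\theta)_{jk}$. For $\ell\ge1$ and $s>1$, put
$$|f|_\ell=|f|+\frac{|f'|}\ell+\frac{|f''|}{2\ell^2},\qquad\|A\|_{\ell,s}=\sup_{y\in\mathbb R}\Big(1+\frac{|y|}\ell\Big)^s\sum_{|r-y|\le\ell}\sup_\theta|a_r|_\ell .$$
Splitting $\mathbb Z$ into blocks of length $\ell$ gives the following facts, uniformly in $\ell$:

- $\|AB\|_{\ell,s}\le C\|A\|_{\ell,s}\|B\|_{\ell,s}$.
- $\|A\|_{\ell',s}\le C\|A\|_{\ell,s}$ for $\ell'\ge\ell$.
- The operator norms of $A$ on $\ell^1$ and $\ell^2$ are at most $C\|A\|_{\ell,s}$.
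- The entrywise product satisfies $\|A\circ B\|_{\ell,2s}\le\|A\|_{\ell,s}\|B\|_{\ell,s}$.

**Proposition A.** Let $D$ be diagonal, with an even symbol $d$ such that
$$d(0)=0,\qquad d\ge c_0\min(1,\ell^2\langle\theta\rangle^2),\qquad |d|_\ell\le C_0 .$$
Let $W$ be symmetric with $\|W\|_{\ell,s}\le w$, and put $e=\inf\operatorname{spec}(D+W)$. Constants and smallness conditions below depend only on $s$, $c_0$ and $C_0$.

(i) Suppose $s\le2$ and $\varepsilon=w\sum_{n=0}^N2^{n(2-s)}$ is small. Then for $\operatorname{Re}z\ge0$ and $|z|\ge4^{-N}$,
$$\|(D+W-e+z)^{-1}-(D+z)^{-1}\|_{2^N\ell,s}\le C\varepsilon/|z| .$$

(ii) Suppose $s>2$ and $w$ is small. Then at $\theta=0$ there is a solution of $(D+W)\psi=e\psi$ with $\|\psi-\delta_0\|_1\le Cw$.

*Proof.* Since $|e|\le Cw$, we may absorb $e$ into $W$ and assume $e=0$.

*Step 1: the recursion.* Let $\ell_n=2^n\ell$ and $I_n=\{\langle\theta\rangle\le1/(2\ell_n)\}$. Fix a smooth even function $0\le\chi\le1$, supported in $(-\frac12,\frac12)$ and equal to 1 on $[-\frac14,\frac14]$. For $|\theta|\le\frac12$, define
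$$y_n=4^{-n}\chi(\ell_n\theta),\qquad d_n=d+y_n,\qquad\gamma_n=1/d_{n+1}-1/d_n .$$
The corresponding diagonal operators are $Y_n$, $D_n$ and $\Gamma_n$. The symbol $\gamma_n$ is supported in $I_n$.

We have $d_n\ge c4^{-n}$. Also $|d'|\le C\ell\sqrt d$, because $d\ge0$ and $|d''|\le C\ell^2$. It follows that
$$|1/d_n|_{\ell_n}+|\gamma_n|_{\ell_n}\le C4^n,\qquad|1/(d+z)|_{\ell_n}\le C/|z|\quad(\operatorname{Re}z\ge0,\ |z|\ge4^{-n}).\tag{A1}$$

Put $G_n=(D_n+W)^{-1}$ and $R_n=G_nD_n$. The effective coupling at scale $n$ is the symmetric operator $T_n=WR_n=D_n-D_nG_nD_n$. The resolvent identity gives
$$R_{n+1}=R_n(1+\Gamma_nT_n)^{-1},\qquad T_{n+1}=T_n(1+\Gamma_nT_n)^{-1},\qquad G_{n+1}-G_n=R_n\Gamma_nR_{n+1}^* .\tag{A2}$$
By Neumann series, $T_0$, $R_0-1$ and $G_0-D_0^{-1}$ have norm at most $Cw$ in $\|\cdot\|_{\ell,s}$. The bounds below construct the later operators inductively.

Call a site $j$ *active* at step $n$ if $\theta+\beta j\in I_n$. The displacements between active sites satisfy $\langle\beta r\rangle\le1/\ell_n$, so they form an $\ell_n/6$-separated set. On its nonzero elements, the function $(\ell_n/|r|)^s$ has a bounded sum, and its convolution square is at most $C(\ell_n/|r|)^s$.

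Let $u_n$ be the least constant such that the off-diagonal symbols of $T_n$ between active sites obey
$$|(T_n)_r|_{\ell_n}\le4^{-n}u_n(\ell_n/|r|)^s .$$
Let $t_n$ be the diagonal symbol of $T_n$, which is even. Put
$$\nu_n=t_n(0),\qquad b_n=\ell^{-2}\sup_{I_n}|t_n''|,\qquad \mu_n=u_n+b_n .$$
Initially $u_0,b_0\le C_1w$.

*Step 2: the constant term.* We claim that if $\mu_n$ is small, then
$$0\le4^n\nu_n\le Cu_n.\tag{A3}$$
The operator $G_n^{-1}-Y_n=D+W$ has spectral bottom 0. Hence the positive operator $Y_n^{1/2}G_nY_n^{1/2}$ has norm 1. Its off-diagonal part has norm at most $Cu_n$. Its diagonal symbol is $1-f$, where
$$f=\frac d{d_n}+\frac{y_nt_n}{d_n^2}.$$
Therefore $0\le\inf f\le Cu_n$, and in particular $4^n\nu_n=f(0)\ge0$.

On $I_n$ we have $t_n\ge\nu_n-d/2$ as soon as $b_n\le c_0$. Thus $f\ge d/(2d_n)+y_n\nu_n/d_n^2$. Treating the cases $d\ge y_n$ and $d<y_n$ separately gives $f\ge\frac14\min(1,4^n\nu_n)$, which proves (A3).

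*Step 3: closing the induction.* By (A3), $4^n|t_n|_{\ell_n}\le C\mu_n$ on $I_n$. The series
$$T_{n+1}-T_n=\sum_{k\ge1}(-1)^kT_n(\Gamma_nT_n)^k$$
converges, since all its intermediate sites are active. Between active sites, the terms containing an off-diagonal factor sum to at most $C4^{-n}u_n\mu_n$ on the diagonal. Off the diagonal they sum to at most the same quantity times $(\ell_n/|r|)^s$.

The remaining terms are diagonal and sum to $-\gamma_nt_n^2/(1+\gamma_nt_n)$. Evenness and (A3) give
$$4^n\big(|t_n|+|t_n'|/\ell_n\big)\le C\big(u_n+b_n\ell_n\langle\theta\rangle\big).$$
The second derivative of this diagonal sum is therefore at most $C\ell^2\mu_n(u_n+b_n\ell_n\langle\theta\rangle)$. On $I_n$ we have $\ell_m\langle\theta\rangle\le2^{m-n}$, so
$$u_{n+1}\le2^{2-s}u_n(1+C\mu_n),\qquad b_n\le b_0+C\sum_{m<n}\mu_m\big(u_m+2^{m-n}b_m\big).$$
Under the smallness assumptions, induction yields
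$$\begin{aligned}&u_n,\ b_n\le2C_1w\,2^{n(2-s)}&&(s\le2,\ n\le N),\\&u_n\le C_1w\,2^{-n(s-2)/2},\quad b_n\le2C_1w&&(s>2,\ \text{all }n).\end{aligned}\tag{A4}$$

Let $\mathbb 1_m$ denote restriction to the sites active at step $m$. Inside a norm it only restricts the supremum over $\theta$ and is not differentiated. The operator $Q_m=(1+\Gamma_mT_m)^{-1}-1$ satisfies
$$R_{m+1}-R_m=R_m\mathbb 1_mQ_m,\qquad\|Q_m\mathbb 1_m\|_{\ell_n,s}\le C\mu_m\quad(n\ge m).\tag{A5}$$

*Step 4: proof of (i).* Here $\sum_{m\le N}\mu_m\le C\varepsilon$. By (A5), both $(R_m-1)\mathbb 1_m$ and $(R_{m+1}-1)\mathbb 1_m$ have norm at most $C\varepsilon$ in $\|\cdot\|_{\ell_n,s}$, for $m<n\le N$. Summing the last identity in (A2) gives
$$\|G_n-D_n^{-1}\|_{\ell_n,s}\le C\varepsilon4^n .$$

If $|z|<1$, choose $n\le N$ with $4^{-n}\le|z|<4^{1-n}$, and put $Z=z-Y_n$. Then $\|Z\|_{\ell_n,s}\le C4^{-n}$, and
$$(D+W+z)^{-1}=(1+G_nZ)^{-1}G_n,\qquad(D+z)^{-1}=(1+D_n^{-1}Z)^{-1}D_n^{-1}.$$
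The operator $(1+D_n^{-1}Z)^{-1}=1-Z(D+z)^{-1}$ has bounded norm by (A1). A Neumann series therefore bounds the difference of the two resolvents by $C\varepsilon4^n\le C\varepsilon/|z|$. For $|z|\ge1$, expand directly in $W$.

*Step 5: proof of (ii).* At $\theta=0$, put $\psi_n=R_n\delta_0$. By (A2),
$$\psi_{n+1}-\psi_n=-R_{n+1}\Gamma_nT_n\delta_0 .$$
Equation (A3) gives $\|\Gamma_nT_n\delta_0\|_1\le Cu_n$. By (A5), the norm of $R_{n+1}\mathbb 1_n$ on $\ell^1$ is at most $C(1+Cw)^n$. For small $w$, (A4) then shows that $\psi_n$ converges in $\ell^1$ to a vector $\psi$ with $\|\psi-\delta_0\|_1\le Cw$. Finally,
$$(D+W)\psi_n=4^{-n}\delta_0-Y_n\psi_n\to0,$$
so $(D+W)\psi=0$. ∎
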